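\documentclass[pra,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bH}{\mathbf H}

\begin{document}

\title{Quantized symplectic polarization of interacting bosons without a condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symplectic polarization classifies the Bogoliubov bands of inversion-symmetric chains of bosons. It is defined by expanding around a condensate, although a long chain has none. We prove that it is nevertheless an asymptotically quantized observable of the full interacting Hamiltonian. The excess weight of the exact spectral function at an end of the chain, integrated up to a band gap, equals the symplectic polarization modulo one. At density $\rho$, temperature $T$ and fixed mean-field interaction, the error is $O[\delta\ln^3(1/\delta)]$ with $\delta=(1+T)/\rho$ if the hopping and the mean field are real. The bound does not depend on the length of the chain, and it applies at temperatures far above the gap. A second sum over the spectral function measures an integer refinement of the polarization. A nonzero integer forces narrow many-body resonances at a weak link. We apply the results to a spin-orbit-coupled chain.
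\end{abstract}

\maketitle

\section{Introduction}

In a fermionic insulator, the geometry of the filled bands fixes quantized observables. In one dimension the polarization determines the boundary charge modulo one~\cite{Vanderbilt}, and inversion symmetry restricts it to $0$ or $\frac12$~\cite{Hughes}. Bosons do not fill bands, so their topology has to be sought in the excitations. Shindou \emph{et al.} defined a Chern number for Bogoliubov bands~\cite{Shindou}. Engelhardt and Brandes introduced the symplectic polarization $P_s$, expressed it by inversion eigenvalues, and found edge states numerically in a model with $P_s=\frac12$~\cite{EB}. They regarded $P_s$ as a property of the Bloch functions with no quantized bulk observable attached to it.

The theory of quadratic bosonic Hamiltonians has since been developed much further. It now includes topological classifications~\cite{Xu,Chaudhary}, bulk-boundary theorems with disorder~\cite{Peano} and without stability assumptions~\cite{Gardin}, and a proposal for reading $P_s$ from correlation functions in the presence of a sublattice symmetry~\cite{Guo}.

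For interacting bosons, however, the quadratic Hamiltonian is an approximation, and in one dimension its starting point fails: phase fluctuations destroy the condensate of a long chain~\cite{Hohenberg,Pitaevskii}. Moreover, multiphonon states can fill the band gap, and perturbative studies of magnons show that interactions and heating can smear out topological edge modes~\cite{Habel,Koyama}. The extension of Bogoliubov theory to quasicondensates is a formal expansion~\cite{Mora}, while the rigorous derivations of the excitation spectrum in Refs.~\cite{Seiringer,Derezinski} restrict the volume in terms of the density. To our knowledge, no Bogoliubov band invariant has been shown to describe a gapless interacting Bose system in the thermodynamic limit.

Here we show this for $P_s$. We work with the exact Gibbs state of a multicomponent Bose-Hubbard chain and assume nothing about that state. All our hypotheses concern the mean-field problem. The main step is a bound on local fluctuations that is uniform in the length of the chain, holds up to its ends, and covers temperatures up to a fixed fraction of the density. The integer invariant and the counting arguments that we combine with this bound come from the theory of free fermions~\cite{Hughes,Alexandradinata,Rhim,vanMiert,Takahashi}. Fractional mode densities at boundaries have also been measured in linear metamaterials~\cite{Peterson}.

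We specify the model in Sec.~\ref{sec:model}. In Sec.~\ref{sec:bog} we compare its exact spectral function with Bogoliubov theory. Section~\ref{sec:top} contains our central results, Eqs.~\eqref{eq:main1} and \eqref{eq:main2}, their consequences for bound states, and the application to the model of Ref.~\cite{EB}. The technical proofs are given in the appendices.

\section{Model system}
\label{sec:model}

\subsection{Hamiltonian}

We consider an open chain of $M$ cells $x$ with $n$ bosonic modes each, labeled by $i=(x,s)$. The grand-canonical Hamiltonian is
\begin{equation}
K=\sum_{ij}(h-\mu)_{ij}\,a_i^\dagger a_j+\frac1\rho\sum_{ij}g_{ij}\,a_i^\dagger a_j^\dagger a_ja_i .
\label{eq:K}
\end{equation}
The Hermitian matrix $h$ connects equal or neighboring cells. The interaction $g$ acts within cells, and is the same real, symmetric, positive definite $n\times n$ matrix in each of them. The parameter $\rho$ sets the number of particles per cell.

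All averages refer to the Gibbs state $\Omega\propto e^{-K/T}$ with $T>0$. We fix a unit of energy and define
\begin{equation}
\tau=1+T,\qquad \delta=\tau/\rho,\qquad \Lambda=\ln(1/\delta),
\end{equation}
where $\delta\le1/e$. Positive constants $C,c$ may change from line to line. They depend on $n$, $g$ and the constants in our hypotheses, but never on $M$, $\rho$, $T$ or the position in the chain.

\subsection{Mean-field solution}

For a vector $\psi$ with cell components $\psi_x\in\mathbb C^n$, let
\begin{equation}
L=h-\mu+2\operatorname{diag}\Big(\sum_jg_{ij}|\psi_j|^2\Big).
\end{equation}
Let $Q_x$ be the orthogonal projector onto the vectors that are supported on the cells $x,x+1$ and orthogonal to $\psi$. Our first hypothesis is that the Gross-Pitaevskii functional has a nondegenerate minimum, in the following sense.

\emph{(A) There are $\psi$ and $c_0>0$ such that $c_0\le|\psi_x|\le1/c_0$, $\|h-\mu\|\le1/c_0$, $L\psi=0$ and $L\ge c_0\sum_xQ_x$.}

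For real $h$ and $\psi$, the matrix $L$ is the Hessian in the imaginary directions, so $L\ge0$ is necessary for stability. The solution $\psi$ may be inhomogeneous, as it is near a wall.

The matrix $L-c_0\sum_xQ_x$ is nonnegative and block tridiagonal. Its block Cholesky factorization writes it as a sum of nonnegative bond terms, each of which must annihilate $\psi$. Hence $L=\sum_xL_x$ with $c_0Q_x\le L_x\le CQ_x$. We introduce
\begin{equation}
z_i=a_i/\sqrt\rho,\qquad d_i=z_i^\dagger z_i-|\psi_i|^2-\vartheta_i/\rho ,
\end{equation}
where $2\sum_jg_{ij}\vartheta_j=g_{ii}$. Completing the square and dropping a constant gives the exact representation
\begin{equation}
K=\sum_{x=1}^{M-1}\hat L_x+\sum_{x=1}^MV_x,\qquad
\hat L_x=\rho\,z^\dagger L_xz,\qquad
V_x=\rho\sum_{i,j\in x}g_{ij}d_id_j .
\label{eq:squares}
\end{equation}
All of these terms are nonnegative and conserve the particle number.

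\subsection{Spectral function}

For operators $X,Y$ we define a measure $A_{X,Y}$ by $\langle[X(t),Y^\dagger]\rangle=\int e^{-iEt}dA_{X,Y}(E)$. In terms of the eigenvalues $E_a$ of $K$ and their Gibbs weights $p_a$, it has an atom $(p_a-p_b)X_{ab}Y_{ab}^*$ at each energy $E_b-E_a$. The single-particle spectral function is $A_{ij}\equiv A_{a_i,a_j}$, and its total weight $A(\mathbb R)$ is the unit matrix.

We write $X'=[X,K]$, so that $dA_{X',Y}=dA_{X,Y'}=E\,dA_{X,Y}$. On positive energies, $A_{X,Y}$ is a nonnegative Hermitian form. The total variation obeys $\|A_{X,Y}\|^2\le\|A_{X,X}\|\,\|A_{Y,Y}\|$. Since $|p_a-p_b|\le(p_a+p_b)\min(1,|E_b-E_a|/2T)$, we also have
\begin{equation}
\|A_{X,X}\|\le\min\Big(\|X\|_\Omega^2,\ \frac{\|X\|_\Omega\|X'\|_\Omega}{2T}\Big),
\qquad \|X\|_\Omega^2\equiv\langle X^\dagger X+XX^\dagger\rangle .
\label{eq:variation}
\end{equation}

Our observable is the spectral weight in a window that ends at an energy $E_g>0$,
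\begin{equation}
Z_{ij}=A_{ij}\big([-E_g,E_g]\big).
\label{eq:Z}
\end{equation}
In Bogoliubov theory, particle amplitudes contribute to $A$ at positive energies, and hole amplitudes contribute with a minus sign at negative energies. Thus $Z$ contains the same difference of particle and hole parts that defines $P_s$.

\section{Bogoliubov theory without a condensate}
\label{sec:bog}

\subsection{Bogoliubov matrix}

Linearizing the Gross-Pitaevskii equation gives the dynamical matrix $D=\sigma_z\bH$, where
\begin{equation}
\bH=\begin{pmatrix}H_1&H_2\\H_2^*&H_1^*\end{pmatrix},\qquad
(H_1)_{ij}=L_{ij}+2g_{ij}\psi_i\psi_j^*,\qquad (H_2)_{ij}=2g_{ij}\psi_i\psi_j .
\end{equation}
Its indices $\alpha,\beta$ run over particle labels $i$ and hole labels $\bar\imath$. We have $\bH\ge0$, since $L\ge0$ and $g>0$. The Goldstone vector $(\psi,-\psi^*)$ lies in its kernel.

The spectrum of $D$ is that of the Hermitian matrix $\mathbf S=\bH^{1/2}\sigma_z\bH^{1/2}$, and
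\begin{equation}
(\zeta-D)^{-1}=\zeta^{-1}\big[1+\sigma_z\bH^{1/2}(\zeta-\mathbf S)^{-1}\bH^{1/2}\big].
\label{eq:resolvent}
\end{equation}
The resolvent is therefore bounded at a fixed distance from the spectrum. Conjugating the banded matrix $D$ by $e^{c|x-y|}$ changes it by $O(c)$, so at such points~\cite{Combes}
\begin{equation}
\big|[(\zeta-D)^{-1}]_{xy}\big|\le Ce^{-c|x-y|}.
\label{eq:CT}
\end{equation}
We assume that $E_g$ has a distance of at least $\kappa>0$ from the spectrum of $D$. The projector onto the modes with $|E|<E_g$ is
\begin{equation}
\Pi=\frac1{2\pi i}\oint_{|\zeta|=E_g}(\zeta-D)^{-1}d\zeta .
\end{equation}
It includes the Goldstone mode and decays exponentially, although that mode cannot be normalized.

\subsection{Local fluctuations}

Without a condensate, $z_i-\psi_i$ is not small. The small operators are the density fluctuations $d_i$ and the combinations $b=\varphi^\dagger z$, where $\varphi$ runs over orthonormal bases of the ranges of the $Q_x$. Any vector of bounded support that is orthogonal to $\psi$ is a bounded combination of such $\varphi$, as one sees by eliminating its cells one at a time.

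We assign order $0$ to $z,z^\dagger$, order $1$ to $b,b^\dagger,d$, and order $2$ to the number $1/\rho$. We write $X\in\cO_m$ if $X$ is a polynomial in these quantities whose terms all have total order at least $m$, and whose degree, coefficients and spatial extent are bounded. In Appendix~\ref{app:fluct} we prove that (A) implies
\begin{equation}
\|X\|_\Omega\le C(\delta\Lambda)^{m/2}\qquad\text{for }X\in\cO_m .
\label{eq:moments}
\end{equation}

The role of the condensate phase is taken over by the local operator $U_x=\psi_x^\dagger z_x/|\psi_x|^2$. For modes $i$ near the cell $x$,
\begin{equation}
z_i-\psi_iU_x\in\cO_1,\qquad U_x^\dagger U_x-1\in\cO_1 .
\label{eq:phase}
\end{equation}
The first operator has the form $\varphi^\dagger z$ with $\varphi\perp\psi$. The second relation follows from the first on summing $d_i$ over the cell.

\subsection{Spectral weight below a gap}

Instead of shifted field operators we use time derivatives,
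\begin{equation}
J_i=z_i'=(Lz)_i+\sum_lg_{il}\{z_i,d_l\},\qquad J_{\bar\imath}=-U_x^2J_i^\dagger\quad(i\in x).
\label{eq:J}
\end{equation}
These operators belong to $\cO_1$. In Appendix~\ref{app:eom} we show that
\begin{equation}
R_\alpha\equiv J_\alpha'-\sum_\beta D_{\alpha\beta}J_\beta\in\cO_2,\qquad
\rho\,[J_\alpha,J_\beta^\dagger]-(D^2\sigma_z)_{\alpha\beta}\in\cO_1 ,
\label{eq:eom}
\end{equation}
and that $X'\in\cO_m$ whenever $X\in\cO_m$ with $m\ge1$.

We define matrix-valued measures $\Gamma_{\alpha\beta}=\rho A_{J_\alpha,J_\beta}$, $\Upsilon_{\alpha\beta}=\rho A_{R_\alpha,J_\beta}$ and $\Xi_{\alpha\beta}=\rho A_{R_\alpha,R_\beta}$. They satisfy the exact relations
\begin{equation}
d\Gamma_{ij}=E^2dA_{ij},\qquad (E-D)\,d\Gamma=d\Upsilon,\qquad d\Upsilon\,(E-D^\dagger)=d\Xi .
\label{eq:measures}
\end{equation}
Equations~\eqref{eq:variation} and \eqref{eq:moments} give $\rho\|A_{X,X}\|\le C\Lambda(\delta\Lambda)^{m-1}$ for $X\in\cO_m$ with $m\ge1$. Consequently,
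\begin{equation}
\|\Upsilon_{\alpha\beta}\|\le C\epsilon_1,\qquad \|\Xi_{\alpha\beta}\|\le C\delta\Lambda^2,\qquad
\Gamma_{\alpha\beta}(\mathbb R)=(D^2\sigma_z)_{\alpha\beta}+O(\epsilon_1),
\label{eq:small}
\end{equation}
where $\epsilon_1=\delta^{1/2}\Lambda^{3/2}$.

We now integrate $d\Gamma_{ij}/E^2$ over $|E|>E_g$ and subtract the result from the total weight. This avoids the infrared region altogether. The calculation in Appendices~\ref{app:window} and \ref{app:real} yields
\begin{equation}
|Z_{ij}-\Pi_{ij}|\le C\epsilon,\qquad
\epsilon=\begin{cases}\delta\Lambda^2&\text{if $h$ and $\psi$ are real},\\ \epsilon_1&\text{otherwise}.\end{cases}
\label{eq:ZPi}
\end{equation}

\section{Topology of the exact excitations}
\label{sec:top}

\subsection{Symmetry considerations}

We now consider a family of chains of all large even lengths $M$, with two further hypotheses.

\emph{(B) With growing distance from the ends, $h$ and $\psi_x$ converge exponentially to a translation-invariant matrix $h^\infty$ and a vector $\psi^\infty$, uniformly in $M$. The reflection $(I\xi)_x=\cP\xi_{M+1-x}$ commutes with $h$ and leaves $\psi$ invariant. Here $\cP=\cP^{-1}$ permutes the modes of a cell up to signs, and the permutation preserves $g$.}

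\emph{(C) The energy $E_g$ has a distance of at least $\kappa$ from the bulk Bogoliubov bands and from the spectrum of $D$.}

Every bulk gap contains energies that satisfy (C), with $\kappa$ independent of $M$. Indeed, the number of levels below $E$ is the number of negative eigenvalues of $\bH-E\sigma_z$. The matrix $\bH$ differs from its counterpart on a ring by a matrix of bounded rank plus one of arbitrarily small norm. A closed subinterval of the gap therefore holds a bounded number of levels.

Let $r$ bulk bands lie below $E_g$, and let $\eta_\lambda(k)=\pm1$ be their inversion eigenvalues at $k=0,\pi$. With the bulk projector $\Pi(k)$ and $\cP^B=\mathbf 1_2\otimes\cP$, we define the integer
\begin{equation}
\cN=\frac12\sum_{\lambda\le r}\big[\eta_\lambda(0)-\eta_\lambda(\pi)\big]
=\frac14\tr\big\{\cP^B[\Pi(0)-\Pi(\pi)]\big\}.
\label{eq:N}
\end{equation}
By (A), the only zero mode is the Goldstone mode at $k=0$. It forms a $2\times2$ Jordan block with the parity of $\psi^\infty$, so it enters with $\eta=1$. Reference~\cite{EB} shows that $e^{2\pi iP_s}=\prod_{\lambda\le r}\eta_\lambda(0)\eta_\lambda(\pi)$. Thus $P_s=\cN/2$ modulo one.

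\subsection{Topological invariant}

Let $Z_{xy}$ denote the $n\times n$ blocks of the exact weight \eqref{eq:Z}. Under (A)--(C), for all sufficiently large $M$ and all $1\le\ell\le M/2$, we claim that
\begin{align}
\Big|\sum_{x=M/2-\ell+1}^{M/2+\ell}\tr\big(\cP Z_{M+1-x,x}\big)-\cN\Big|&\le C\big(\ell\epsilon+e^{-c\ell}\big),
\label{eq:main1}\\
\Big|\sum_{x=1}^{\ell}\big(\tr Z_{xx}-r\big)-q\Big|&\le C\big(\ell\epsilon+e^{-c\ell}\big)
\qquad\text{with }q\in P_s+\mathbb Z .
\label{eq:main2}
\end{align}
The number $q$ does not depend on $\rho$, $T$ or $\ell$. Choosing $\ell$ of order $\Lambda$ makes both errors $O(\epsilon\Lambda)$, which is $O(\delta\Lambda^3)$ in the real case. The limit $M\to\infty$ may be taken first. Equation~\eqref{eq:main1} measures the integer $\cN$ in the bulk. Equation~\eqref{eq:main2} is the bulk-boundary correspondence of the interacting system, and it holds for every termination compatible with (A) and (B).

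To prove these relations, let $\Pi^u$ be the particle block of $\Pi$. The identities $D^\dagger=\sigma_zD\sigma_z$ and $\sigma_xD^*\sigma_x=-D$ show that $\Pi^u$ is Hermitian and that the hole block is its complex conjugate. The eigenvalues outside the window come in pairs $\pm E$ of equal parity. Hence $\Pi$ has an even rank $2N_\pm$ in each sector $I=\pm1$, and
\begin{equation}
\Tr\Pi^u=N_++N_-,\qquad \Tr(I\Pi^u)=N_+-N_- .
\label{eq:count}
\end{equation}

We compare $\Pi^u$ with the particle block $G_{x-y}$ of the bulk projector. The resolvent identity, Eq.~\eqref{eq:CT} and (B) give
\begin{equation}
|\Pi^u_{xy}-G_{x-y}|\le Ce^{-c|x-y|-c\min(x,M+1-x)} .
\label{eq:bulk}
\end{equation}
Particle-hole symmetry gives $\tr G_0=r$, and $\tr[\cP G(k)]=\frac12\tr[\cP^B\Pi(k)]$ at $k=0,\pi$. As $M$ is even, the differences $M+1-2x$ are odd. Up to an error $O(e^{-cM})$, we therefore find
\begin{equation}
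\Tr(I\Pi^u)=\sum_{m\ \text{odd}}\tr(\cP G_m)=\frac12\tr\big\{\cP[G(0)-G(\pi)]\big\}=\cN .
\end{equation}
Both sides are integers, so $N_+-N_-=\cN$ holds exactly for large $M$. By reflection symmetry,
\begin{equation}
q\equiv\sum_{x\le M/2}(\tr\Pi^u_{xx}-r)=\frac{N_++N_--rM}2\in\frac\cN2+\mathbb Z .
\end{equation}
Truncating either sum at $\ell$ costs $O(e^{-c\ell})$. Replacing $\Pi^u$ by $Z$ costs $O(\ell\epsilon)$ by Eq.~\eqref{eq:ZPi}. This proves Eqs.~\eqref{eq:main1} and \eqref{eq:main2}.

\subsection{Edge states and weak links}

Suppose that $D\phi=E\phi$, where $E>0$ has a distance of at least $\kappa$ from the bulk bands. We normalize $\phi=(u,v)$ by $|u|^2-|v|^2=1$. Then $\phi^\dagger\bH\phi=E$, so $|\phi|^2=|\bH\phi|^2/E^2\le\|\bH\|/E$. The bulk version of Eq.~\eqref{eq:CT} shows that $\phi$ is exponentially localized at the ends, and hence $\sum_\alpha|\phi_\alpha|\le C$.

In Appendix~\ref{app:peak} we prove that (A) and this last bound imply
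\begin{equation}
\frac{u^\dagger A\big((E-w,E+w)\big)u}{|u|^2}\ge|u|^2-\frac{C\epsilon_1}w,\qquad 0<w\le E/2 .
\label{eq:peak}
\end{equation}
The exact spectral function thus carries the full Bogoliubov weight $|u|^2\ge1$ in a peak of width $O(\epsilon_1)$.

Inversion symmetry alone does not pin an edge level inside the gap~\cite{Hughes}. It does force levels at a weak link, by the cutting argument of Refs.~\cite{vanMiert,Takahashi}. We make the decomposition $L=\sum_xL_x$ symmetric by averaging it with its mirror image, and set
\begin{equation}
h(t)=h-(1-t)L_{M/2},\qquad 0\le t\le1 .
\end{equation}
This multiplies the central hopping by $t$ and adjusts the two adjacent cells so that $\psi$ remains the mean-field solution.

Let $\cN\ne0$, and let $E$ be any energy at a distance of at least $\kappa$ from the bulk bands and from the levels at $t=0$ and $t=1$. We claim that for some link strength $t_E$ the interacting system has a resonance \eqref{eq:peak} at $E$ that is bound to the link.

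To see this, take $E_g=E$. The integer $\Tr(I\Pi^u)$ equals $\cN$ at $t=1$. It vanishes at $t=0$, where $\Pi$ does not connect the two halves. The spectrum is real for all $t$, so $E$ must be an eigenvalue of $D(t_E)$ for some $t_E$. Since $(E-D(0))^{-1}$ is bounded, $t_E\ge c$, and (A) holds for $h(t_E)$. The eigenvector satisfies $\phi=(E-D(1))^{-1}[D(t_E)-D(1)]\phi$. It is therefore exponentially localized at the link, and Eq.~\eqref{eq:peak} applies.

\subsection{Application}

The spin-orbit-coupled chain of Ref.~\cite{EB} has two modes $\uparrow,\downarrow$ per cell and the Bloch matrix
\begin{equation}
h(k)=\begin{pmatrix}-\omega-2\nu_0\cos k&2i\nu_{\rm so}\sin k\\-2i\nu_{\rm so}\sin k&\omega+2\nu_0\cos k\end{pmatrix},
\end{equation}
which is real in position space. We take $\nu_0>0$, an interaction $g>0$ within each component, and no interaction between components. Then $\cP=\operatorname{diag}(1,-1)$, $\psi^\infty=(1,0)$ and $\mu=2g-\omega-2\nu_0$. With $\Delta=2(\omega-g)$, the bulk matrix $L$ is the sum of the bond terms
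\begin{align}
\xi^\dagger L_x\xi={}&\nu_0|\xi_{x+1,\uparrow}-\xi_{x,\uparrow}|^2
+\Big(\nu_0+\frac\Delta4\Big)|\xi_{x+1,\downarrow}+\xi_{x,\downarrow}|^2
+\frac\Delta4|\xi_{x+1,\downarrow}-\xi_{x,\downarrow}|^2\nonumber\\
&-2\nu_{\rm so}\operatorname{Re}\big[(\xi_{x+1,\uparrow}-\xi_{x,\uparrow})^*(\xi_{x+1,\downarrow}+\xi_{x,\downarrow})\big].
\end{align}
This form dominates a positive multiple of $Q_x$ precisely when
\begin{equation}
\Delta>0,\qquad \nu_{\rm so}^2<\nu_0(\nu_0+\Delta/4).
\label{eq:region}
\end{equation}
This is the interior of the region where $L(k)\ge0$, that is, where the uniform solution is stable (phase II of Ref.~\cite{EB}).

If the chain is terminated by keeping complete bond terms, then $\psi_x=\psi^\infty$, and (A) and (B) hold throughout the region \eqref{eq:region}. This wall differs from a hard wall only by on-site terms in the two end cells. For the hard wall itself, which depletes the mean field, we verify (A) and (B) at small $\nu_{\rm so}$ in Appendix~\ref{app:wall}.

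It remains to find a gap. Let $L_\uparrow=2\nu_0(1-\cos k)$, $L_\downarrow=\Delta+2\nu_0(1+\cos k)$ and $s=2\nu_{\rm so}\sin k$. The squared energies are the eigenvalues of $(H_1+H_2)L$, and hence the roots of
\begin{equation}
p_k(E^2)=\big[E^2-L_\uparrow(L_\uparrow+4g)\big]\big[E^2-L_\downarrow^2\big]
-s^2\big[2E^2+L_\downarrow(2L_\uparrow+4g)-s^2\big].
\end{equation}
The last bracket is positive because $s^2\le L_\uparrow L_\downarrow$. On $[0,\pi]$, the function $L_\uparrow(L_\uparrow+4g)$ increases from $0$ to $E_\pi^2=16\nu_0(\nu_0+g)$, while $L_\downarrow^2$ decreases to $\Delta^2$.

If $\Delta>E_\pi$, any $E$ between these two values gives $p_k(E^2)<0$ for all $k$. If $\Delta<E_\pi$ and $\nu_{\rm so}\ne0$, the same is true when $E^2$ is the value at which the two functions cross. In both cases there is a full gap, with $r=1$. At $k=\pi$ the lower band has spin $\uparrow$ in the first case and spin $\downarrow$ in the second. Thus $\cN=0$ for $\Delta>E_\pi$ and $\cN=1$ for $\Delta<E_\pi$. The topological boundary found in Ref.~\cite{EB} therefore separates integer from half-integer boundary weight in the exact thermal state.

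\section{Conclusions}

We have shown that the symplectic polarization can be read from the exact spectral function of an interacting chain. The boundary weight gives $P_s$ modulo one, a bulk sum gives the integer $\cN$, and $\cN\ne0$ forces resonances at a weak link. These statements need neither a condensate nor a many-body gap. They are uniform in the length, and the temperature has to be small only compared with $\rho$, not compared with the band gap.

The quantization is asymptotic in $\delta$, and we do not claim that the logarithms or the bound on the peak width are optimal. Hypothesis (A) excludes mean-field minima with a degeneracy beyond the global phase, such as the finite-momentum phase of Ref.~\cite{EB}. The proof of Eq.~\eqref{eq:moments} uses the fact that a chain can be cut at a single cell, so higher dimensions remain open.

\appendix

\section{Local fluctuations in the Gibbs state}
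\label{app:fluct}

\subsection{A local free-energy inequality}

Let $\cF(\gamma)=\Tr\gamma K-TS(\gamma)$, where $S$ is the von Neumann entropy. Let $W_x=\hat L_{x-1}+V_x+\hat L_x$, omitting absent bonds. We prove that every state $\gamma$ of finite energy satisfies
\begin{equation}
\tfrac12\Tr\gamma W_x\le\cF(\gamma)-\cF(\Omega)+C\tau\Lambda .
\label{eq:local}
\end{equation}
Below, $K_{[1,y]}$ is the sum of the terms in Eq.~\eqref{eq:squares} that lie within the cells $1,\dots,y$.

\emph{Single cells.} We have $\Tr e^{-V_x/2T}\le(C\sqrt{\rho\tau})^n$ and $\sqrt{\rho\tau}=\tau\delta^{-1/2}$. The Gibbs variational principle thus gives, for any state of cell $x$,
\begin{equation}
TS(\gamma)\le\tfrac12\Tr\gamma V_x+nT\ln\tau+C\tau\Lambda .
\label{eq:entropy}
\end{equation}
Let $\theta_x$ be the Gaussian thermal state with occupation $\tau$ per mode, displaced by $\sqrt\rho\,\psi_x$. Let $e_x=\sum_{i\in x}(a_i-\sqrt\rho\,\psi_i)^\dagger(a_i-\sqrt\rho\,\psi_i)$. Then
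\begin{equation}
S(\theta_x)\ge n\ln\tau,\qquad \Tr\theta_x(V_x+e_x)\le C\tau,\qquad \hat L_x\le C(e_x+e_{x+1}),
\label{eq:reference}
\end{equation}
where the last inequality uses $L_x\psi=0$.

\emph{Aligning the phase.} Let $\gamma$ be a state of the cells $1,\dots,y$ with $y\ge2$, and let $w=\Tr\gamma(\hat L_{y-1}+V_y)$. We construct a state $\tilde\gamma$ with
\begin{equation}
\Tr(\tilde\gamma-\gamma)K_{[1,y]}\le C(1+w),\qquad S(\tilde\gamma)\ge S(\gamma)-C\Lambda,\qquad \Tr\tilde\gamma e_y\le C(\tau+w).
\label{eq:align}
\end{equation}
First we measure cell $y$ in the coherent-state basis and, for the outcome $\xi\in\mathbb C^n$, prepare $|\xi\rangle$. Averaged over outcomes, this is a random displacement of unit variance. It does not lower the entropy, and it raises the energy by at most $C(1+w)$.

Let $\xi_\perp$ be the part of $\xi$ orthogonal to $\psi_y$. The squared distance of $\xi$ from the circle $\{\sqrt\rho\,e^{i\chi}\psi_y\}$ is at most
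\[
C\big[\,|\xi_\perp|^2+(|\xi|^2-\rho|\psi_y|^2)^2/\rho\,\big].
\]
Its mean is at most $C(1+w)$, since $\hat L_{y-1}$ controls the first term and $V_y$ the second.

Next we divide the circle into $\lceil\delta^{-1/2}\rceil$ equal arcs. We rotate the phase of all $y$ cells so that the center of the arc nearest to $\xi$ moves to $\sqrt\rho\,\psi_y$. This leaves the energy unchanged. The bounds $\sum_m p_mS(\gamma_m)\le S(\sum_m p_m\gamma_m)\le\sum_m p_mS(\gamma_m)-\sum_m p_m\ln p_m$ show that it lowers the entropy by at most $\ln\lceil\delta^{-1/2}\rceil$. The residual angle adds at most $C\rho\delta=C\tau$ to the mean of $e_y$. This proves Eq.~\eqref{eq:align}.

\emph{The energy at a free end.} Let $\Omega_y$ be the Gibbs state of $K_{[1,y]}$. In this state, set $w_j=\langle\hat L_{j-1}+V_j\rangle$ and $s_j=\sum_{j<i\le y}w_i$. For $2\le j<y$ we form a trial state by restricting $\Omega_y$ to the first $j$ cells, aligning it, and appending $\theta_{j+1}\otimes\dots\otimes\theta_y$. Its free energy cannot be lower than that of $\Omega_y$.

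We bound $S(\Omega_y)$ by subadditivity, applying Eq.~\eqref{eq:entropy} to the last $y-j$ cells. The terms $nT\ln\tau$ cancel against those from Eq.~\eqref{eq:reference}, and we obtain
\begin{equation}
\tfrac12s_j\le Cw_j+C\tau\Lambda(y-j+1).
\end{equation}
The trial state $\theta_1\otimes\dots\otimes\theta_y$ similarly gives $s_1\le s_0\le C\tau\Lambda y$. We now use the hole-filling device of Widman~\cite{Widman}. Inserting $w_j=s_{j-1}-s_j$ gives $s_j\le\lambda s_{j-1}+C\tau\Lambda(y-j+1)$ with a fixed $\lambda<1$. Iteration yields
\begin{equation}
w_y=s_{y-1}\le C\tau\Lambda\Big[\sum_{m\ge0}\lambda^m(m+2)+\lambda^{y-2}y\Big]\le C\tau\Lambda .
\end{equation}
The aligned version of $\Omega_y$ therefore has a free energy within $C\tau\Lambda$ of the minimum, and $\langle e_y\rangle\le C\tau\Lambda$. For $y=1$, the state $\theta_1$ has the same two properties. The construction applies equally to intervals $[y,M]$.

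\emph{Gluing.} Let $F_<$ and $F_>$ be the equilibrium free energies of the chains to the left and right of $x$. Joining their aligned states through $\theta_x$ gives
\[
\cF(\Omega)\le F_<+F_>-nT\ln\tau+C\tau\Lambda .
\]
For any $\gamma$, subadditivity and Eq.~\eqref{eq:entropy} give
\[
\cF(\gamma)\ge F_<+F_>+\tfrac12\Tr\gamma W_x-nT\ln\tau-C\tau\Lambda .
\]
The difference of these inequalities is Eq.~\eqref{eq:local}.

\subsection{Higher moments}

We bound the moments inductively through commutators with $K$, as is familiar for mean-field ground states~\cite{Nam}, with an additional entropy term. Let $\mathcal G$ consist of $1$, all $z_i,z_i^\dagger$, and all $b,b^\dagger,d_i$ divided by $\sqrt{\delta\Lambda}$. This set has two properties.

First, Eq.~\eqref{eq:squares} shows that each $X\in\mathcal G$ obeys $X^\dagger X\le C(1+W_x/\tau\Lambda)$ for some $x$. Second, $X'$ is a bounded combination of products of two elements of $\mathcal G$. This follows from Eq.~\eqref{eq:J}, from $d_i'=z_i^\dagger(Lz)_i-\text{H.c.}$, and from $L\psi=0$.

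Let $m_p\ge1$ be the maximum of $\langle B^\dagger B\rangle^{1/2}$ over products $B$ of $p$ elements of $\mathcal G$. For such a product with $N_B=\langle B^\dagger B\rangle>0$, consider the states
\[
\gamma=B\Omega B^\dagger/N_B,\qquad \gamma_1=\Omega^{1/2}B^\dagger B\,\Omega^{1/2}/N_B .
\]
They have the same nonzero eigenvalues, so $\cF(\gamma)-\cF(\gamma_1)=\langle B^\dagger[K,B]\rangle/N_B$. The difference $\cF(\gamma_1)-\cF(\Omega)$ is $T$ times the relative entropy. By Jensen's inequality, the relative entropy is at most
\[
\ln\Tr(\gamma_1^2\Omega^{-1})=\ln\big[\langle(B^\dagger B)^2\rangle/N_B^2\big].
\]
Equation~\eqref{eq:local} now gives
\begin{equation}
\langle B^\dagger W_xB\rangle\le C\tau\Lambda N_B+Cp\,m_pm_{p+1}+2TN_B\ln(m_{2p}^2/N_B^2).
\end{equation}
We use $N_B\le m_p^2$, the bound $-N_B\ln N_B\le1$ and the first property of $\mathcal G$ to obtain
\[
m_{p+1}^2\le Cm_p^2(1+\ln m_{2p})+Cp\,m_pm_{p+1}.
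\]
Hence $m_{p+1}\le C(p+1)m_p(1+\ln m_{2p})$, with $m_0=1$.

In a fixed finite system, $K$ grows quadratically with the particle number, so the particle number has exponential moments. Therefore $Y=\sup_{p\ge1}p^{-2}\ln m_p$ is finite. The recursion gives $\ln m_p\le p\ln[Cp(1+4p^2Y)]$, and thus $Y\le C+\ln(1+Y)$. It follows that $Y\le C$, independently of $M$, $\rho$ and $T$. Since $1/\rho\le\delta\Lambda\le1$, this proves Eq.~\eqref{eq:moments}.

\section{Spectral weights}

\subsection{Equation of motion}
\label{app:eom}

The commutator of any two of $z,z^\dagger,b,b^\dagger,d$ lies in $\rho^{-1}\cO_0$, so factors can be reordered modulo $\cO_2$. The commutator of each of them with $K$ lies in $\cO_1$. The Leibniz rule then gives $X'\in\cO_{\max(m,1)}$ for $X\in\cO_m$. It also gives $\rho[X,Y]\in\cO_1$ for $X\in\cO_2$ and $Y\in\cO_1$.

We differentiate Eq.~\eqref{eq:J} and use $d_l'=z_l^\dagger J_l-J_l^\dagger z_l$. With Eq.~\eqref{eq:phase} we find, modulo $\cO_2$,
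\begin{align}
J_i'&=(LJ)_i+\sum_lg_{il}\big(\{J_i,d_l\}+\{z_i,d_l'\}\big)\nonumber\\
&\equiv(LJ)_i+2\sum_lg_{il}\big(\psi_i\psi_l^*J_l-\psi_i\psi_lU_x^2J_l^\dagger\big)
=\sum_\beta D_{i\beta}J_\beta .
\end{align}
Since $U_x'\in\cO_1$, we also have $J_{\bar\imath}'\equiv U_x^2(J_i')^\dagger\equiv\sum_\beta D_{\bar\imath\beta}J_\beta$.

Up to terms with a factor $1/\rho$, the operator $\rho[J_\alpha,J_\beta^\dagger]$ is the Poisson bracket with respect to $z,z^\dagger$. Modulo $\cO_1$, Eq.~\eqref{eq:J} gives
\[
\partial J_\alpha/\partial z_l\equiv D_{\alpha l},\qquad \partial J_\alpha/\partial z_l^\dagger\equiv U_x^2D_{\alpha\bar l}.
\]
The bracket is therefore $(D\sigma_zD^\dagger)_{\alpha\beta}=(D^2\sigma_z)_{\alpha\beta}$ modulo $\cO_1$. This proves Eq.~\eqref{eq:eom}.

\subsection{Integration over the window}
\label{app:window}

Let $f(E)=E^{-2}$ for $|E|>E_g$ and $f(E)=0$ otherwise. We enclose the spectrum of $D$ in three rectangles that stay at a distance of at least $\kappa/2$ from it. The middle one crosses the real axis at $\pm(E_g-\kappa/2)$, and the outer ones begin at $\pm(E_g+\kappa/2)$. We set $f(\zeta)=0$ on the middle rectangle and $f(\zeta)=\zeta^{-2}$ on the outer ones. Then $f(D)D^2=1-\Pi$.

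For real $E$ and for $\zeta,\zeta'$ on the contour, the divided differences $f[E,\zeta]$ and $f[E,\zeta,\zeta']$ are uniformly bounded. This is clear if the same formula for $f$ applies to all arguments. Otherwise two arguments are at least $\kappa/2$ apart, and we divide by their difference.

The matrix
\[
f[E,D]=\frac1{2\pi i}\oint f[E,\zeta](\zeta-D)^{-1}d\zeta
\]
satisfies $f(E)-f(D)=f[E,D](E-D)$. Equation~\eqref{eq:measures} thus gives
\begin{equation}
\int f\,d\Gamma=f(D)\Gamma(\mathbb R)+\int f[E,D]\,d\Upsilon .
\label{eq:first}
\end{equation}
By Eq.~\eqref{eq:CT}, $f(D)$ and $f[E,D]$ decay exponentially, uniformly in $E$. By Eq.~\eqref{eq:small}, the right-hand side is therefore $(1-\Pi)\sigma_z+O(\epsilon_1)$, entry by entry. The particle block of the left-hand side is $1-Z$. This proves Eq.~\eqref{eq:ZPi} with $\epsilon=\epsilon_1$.

\subsection{Real hopping and real mean field}
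\label{app:real}

Let $h$ and $\psi$ be real, and choose real vectors $\varphi$ in $b=\varphi^\dagger z$. We first show that
\begin{equation}
|\langle X\rangle|\le C\delta\Lambda\qquad\text{for number-conserving }X\in\cO_1 .
\label{eq:mean}
\end{equation}
With $U=U_x$ for a cell near $i$, define
\[
y_i=\tfrac12(U^\dagger z_i+z_i^\dagger U)-\tfrac12\psi_i(U^\dagger U+1).
\]
By Eq.~\eqref{eq:phase}, a change of the reference cell changes $y_i$ only by an element of $\cO_2$. Modulo $\cO_2$ we have
\begin{equation}
d_i\equiv2\psi_iy_i,\qquad U^\dagger b+b^\dagger U\equiv2\sum_i\varphi_iy_i,\qquad
U^\dagger J_i+J_i^\dagger U\equiv2\sum_l(H_1+H_2)_{il}\,y_l .
\label{eq:y}
\end{equation}
Equation~\eqref{eq:phase} also reduces $X$, modulo $\cO_2$, to a combination of $d_i$, $U^\dagger b$ and $b^\dagger U$. The last two have equal means, because $\Omega$ is real in the occupation basis. It therefore suffices to bound $\langle y_i\rangle$.

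The spectral representation gives
\[
\rho\langle z_l^\dagger J_i\rangle=\int\frac{E}{e^{E/T}-1}\,dA_{il}(E).
\]
The integrand differs from $T$ by at most $|E|$. The form $E\,dA$ is nonnegative, and its diagonal weights $\rho\langle[J_i,z_i^\dagger]\rangle$ are bounded. Hence $|\langle z_l^\dagger J_i\rangle|\le C\delta$, and Eq.~\eqref{eq:y} gives $(H_1+H_2)\langle y\rangle=O(\delta\Lambda)$ in each component.

The matrix $H_1+H_2$ is banded. It is also uniformly positive, since $L$ controls the components orthogonal to each $\psi_x$ and $g$ controls the parallel ones. Its inverse thus decays exponentially, and Eq.~\eqref{eq:mean} follows.

Applying Eq.~\eqref{eq:mean} to the commutators in Appendix~\ref{app:eom}, we find $\Gamma(\mathbb R)=D^2\sigma_z+O(\delta\Lambda)$ and $\Upsilon(\mathbb R)=O(\delta\Lambda)$. For fixed $\zeta$ on the contour, we repeat the step leading to Eq.~\eqref{eq:first}, now from the right:
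\begin{equation}
\int f[E,\zeta]\,d\Upsilon=\Upsilon(\mathbb R)\,f[D^\dagger,\zeta]+\int d\Xi\;f[E,D^\dagger,\zeta].
\end{equation}
Both terms are $O(\delta\Lambda^2)$, by Eqs.~\eqref{eq:CT} and \eqref{eq:small}. Inserting these bounds into Eq.~\eqref{eq:first} proves Eq.~\eqref{eq:ZPi} with $\epsilon=\delta\Lambda^2$.

\subsection{Localized modes}
\label{app:peak}

Let $X=\sqrt\rho\,\phi^\dagger\sigma_zJ$ and $Y=u^\dagger a$, and let $\mathcal I=(E-w,E+w)$. Since $\phi^\dagger\sigma_zD=E\phi^\dagger\sigma_z$, we have $X'=EX+\sqrt\rho\,\phi^\dagger\sigma_zR$. We call the integration variable $E'$.

Because $\sum_\alpha|\phi_\alpha|\le C$, Eq.~\eqref{eq:small} shows that $(E'-E)\,dA_{X,X}$ and $(E'-E)\,dA_{X,Y'}$ have total variation $O(\epsilon_1)$. It also shows that $A_{X,X}(\mathbb R)=E^2+O(\epsilon_1)$ and $A_{X,Y'}(\mathbb R)=E^2|u|^2+O(\epsilon_1)$. The part of either measure outside $\mathcal I$ is thus $O(\epsilon_1/w)$.

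Inside $\mathcal I$ we have $dA_{X,Y}=dA_{X,Y'}/E'$ and $|1/E'-1/E|\le C|E'-E|$. Therefore
\begin{equation}
A_{X,X}(\mathcal I)=E^2+O(\epsilon_1/w),\qquad A_{X,Y}(\mathcal I)=E|u|^2+O(\epsilon_1/w).
\end{equation}
The Cauchy-Schwarz inequality on $\mathcal I\subset(0,\infty)$ gives $u^\dagger A(\mathcal I)u=A_{Y,Y}(\mathcal I)\ge|u|^4-C\epsilon_1/w$. This is Eq.~\eqref{eq:peak}.

\section{Gross-Pitaevskii solution with hard walls}
\label{app:wall}

We fix $\nu_0,g,\Delta>0$ and truncate $h$ to $M$ cells. For $\nu_{\rm so}=0$ we look for $\psi_x=(f_x,0)$ with
\begin{equation}
\nu_0(2f_x-f_{x+1}-f_{x-1})+2g(f_x^2-1)f_x=0,\qquad f_0=f_{M+1}=0 .
\end{equation}
The constant $1$ is a supersolution. Choose a fixed $m\ge2$ with $2\nu_0[1-\cos(\pi/m)]\le3g/2$. Then each bump $\frac12\sin[\pi(x-x_0)/m]$, supported on $[x_0,x_0+m]\subset[0,M+1]$, is a subsolution.

The maximal solution below $1$ is reflection symmetric and dominates all these bumps, so $c\le f_x\le1$. The difference $1-f$ solves a discrete Laplace equation with the positive potential $2gf(1+f)$, and hence decays exponentially from the ends. Moreover,
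\begin{equation}
\xi^\dagger L\xi\ge\nu_0\sum_xf_xf_{x+1}\Big|\frac{\xi_{x+1,\uparrow}}{f_{x+1}}-\frac{\xi_{x,\uparrow}}{f_x}\Big|^2+\Delta\sum_x|\xi_{x,\downarrow}|^2 .
\end{equation}
Thus (A) and (B) hold for $\nu_{\rm so}=0$.

The derivative of the real Gross-Pitaevskii equation is the uniformly positive banded matrix $H_1+H_2$. Its inverse is bounded in the maximum norm with weight $e^{c\min(x,M+1-x)}$. The spin-orbit term applied to $(f,0)$ is $O(\nu_{\rm so})$ in this norm. For small $\nu_{\rm so}$, independently of $M$, the contraction principle therefore gives a unique nearby real solution. Uniqueness makes it inversion symmetric, so (B) holds.

Finally, write $\xi_x=t_x\psi_x+\xi_x^\perp$ with $\xi_x^\perp\perp\psi_x$. Since $L\psi=0$ and both $L$ and $\psi$ are real, $\xi^\dagger L\xi$ is a finite-range form in the variables $t_{x+1}-t_x$ and $\xi_x^\perp$. Its coefficients depend continuously on $L$ and $\psi$. The sum of the squared moduli of these variables is comparable to $\sum_x|Q_x\xi|^2$. The form is uniformly positive at $\nu_{\rm so}=0$ and hence also for small $\nu_{\rm so}$, which proves (A).

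\end{document}
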